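\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Ns}{\mathcal{N}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\cs}{\mathfrak{c}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\brho}{\boldsymbol{\rho}}

\title[The block size spectrum of the beta-dynamic random graph]
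{A short proof of the limit theorems for the block size spectrum of the
beta-dynamic random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alberti, Boenkost and Cordero obtained a law of large numbers and a functional
limit theorem for the numbers of components with $1,\dots,d$ vertices in the
beta-dynamic random graph. We give a short proof of both results. We generate
the graph by random words and condition on their lengths. A first moment
computation and the bounded differences inequality then show that, at the
relevant scale, the only source of fluctuations is the total length of the
words, a compound Poisson process. The proof also gives a rate of convergence,
and it identifies the limiting Ornstein--Uhlenbeck type process as a
deterministic vector times a single stable L\'evy process.
\end{abstract}

\maketitle

\section{Introduction}

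The number of components of a given size has been a basic statistic of random
graphs since the work of Erd\H{o}s and R\'enyi~\cite{ER60}. When edges arrive
one at a time, these numbers follow a coagulation equation to first order; see
\cite{Ald99} for a survey. When cliques with heavy-tailed sizes arrive instead,
the fluctuations of such statistics need not be Gaussian. Stable limits for
subgraph counts in a static model of this kind were found in~\cite{BKL24}.

Alberti, Boenkost and Cordero~\cite{ABC24} introduced a dynamic model in which
cliques arrive like the mergers of a $\Lambda$-coalescent~\cite{Pit99,Sag99}.
It belongs to the exchangeable graph-valued processes classified by
Crane~\cite{Cra17}. For a beta measure $\Lambda$, they show that the normalised
numbers of small components converge to the solution of an ordinary
differential equation. Their main theorem describes the fluctuations by a
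linear stochastic differential equation with stable noise. It is a counterpart
of a theorem of Limic and Talarczyk~\cite{LT15} on the number of blocks of a
$\Lambda$-coalescent.

The proof in~\cite{ABC24}, the only one we know of, follows the method
of~\cite{LT15}. It writes the component counts as a drift plus a Poisson
integral with a state-dependent integrand. It then approximates the drift, the
integrand and the noise in turn, and linearises. This takes five preparatory
lemmas, three calculus lemmas and four applications of Gr\"onwall's inequality,
and it needs an $L^2$ law of large numbers as an input.

Our proof does not analyse the dynamics of the component counts at all. We
generate the cliques by words whose letters are independent uniform vertices.
Once the lengths of the words are known, the counts are concentrated, and their
means are found by counting hypertrees. Long words enter these means only
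through the probability that no letter falls into a given small set. What
remains is to study the total length of the words, which has independent
increments. Every stochastic integral in the proof has a deterministic
integrand, all rates are exact values of the Gamma function, and no stability
estimate for a differential equation is needed. The law of large numbers comes
out as a by-product.

The individual tools are known. Coalescents generated by words sampled with
replacement were studied by Lemaire~\cite{Lem17}, whose work is the closest to
our approach. Using branching processes, she derived coagulation equations with
multiple mergers when the word length has a finite third moment
\cite[Theorem~2.9]{Lem17}; here it has infinite variance. A related Poisson
hypergraph appears in~\cite{DN05}. Counting tree components by their first
moment goes back to~\cite{ER60} and is carried out for uniform hypergraphs
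in~\cite[Section~3]{Ber11}. Deleting an edge of a tree to obtain a coagulation
equation is a classical device. Conditioning on the sizes of the hyperedges is
used in~\cite{BL22} to study isolated vertices. Coupling Poisson processes for
different $n$ by thinning is already part of~\cite{ABC24}. Our contribution is
the reduction of the functional limit theorem to the total length, together
with the explicit form of the limit.

Section~\ref{sect:model} recalls the model and states the results, and
Section~\ref{sect:proofs} proves them. Two standard inequalities are collected
in Section~\ref{sect:aux}. No result of~\cite{ABC24} is used.

\subsection*{Notation}
We fix $\alpha\in(0,1)$, $\beta>0$, an integer $d\geqslant1$ and an arbitrary
time horizon $T>0$. The letter $i$ always denotes an integer in
$[d]\defeq\{1,\dots,d\}$. For a vector $\bx$ we put $|\bx|\defeq\sum_j|x_j|$,
and
\[
 \Ps_{2+}(i)\defeq\Big\{\bl\in\Nb_0^d:\ \sum_{j=1}^d j\ell_j=i,\
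 |\bl|\geqslant2\Big\}.
\]
We abbreviate
\[
 \gamma\defeq\frac{\Gamma(\alpha)}{1-\alpha},\qquad
 \rho_k\defeq\Gamma(\alpha+k-2)\quad(k\geqslant2),\qquad
 \sigma_n\defeq n^{\frac{1-\alpha}{2-\alpha}},
\]
so that $\sigma_n^{\alpha-2}=n^{\alpha-1}$, and
$\brho\defeq(\rho_2,\dots,\rho_d)$. Constants $K$ may change from line to line
but do not depend on $n$, and we assume $n\geqslant2d$ in all estimates. We
write $Y_n=O_{\Pb}(a_n)$ if the sequence $(Y_n/a_n)$ is tight. A tilde denotes
the compensation of a Poisson point process. All processes are c\`adl\`ag.

\section{Model and main results}\label{sect:model}

\subsection{The beta-dynamic random graph}
Let $\Lambda(\mathrm{d}u)\defeq u^{\alpha-1}(1-u)^{\beta-1}\dd u$ on $(0,1)$.

\begin{definition}[\cite{ABC24}]\label{def:model}
The \emph{beta-dynamic random graph} $G^n=(G^n_t)_{t\geqslant0}$ has vertex set
$[n]$ and starts without edges. It is driven by a Poisson point process with
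intensity $\mathrm{d}t\,u^{-2}\Lambda(\mathrm{d}u)$. At an atom $(t,u)$, the
vertices are coloured independently with probability $u$, and all pairs of
coloured vertices are joined. The vertex sets of the connected components are
called \emph{blocks}. The \emph{rescaled block size spectrum}
$\bC^n_t=(C^n_{t,1},\dots,C^n_{t,d})$ is given by
\[
 C^n_{t,i}\defeq\frac1n\,
 \#\{\text{blocks of size $i$ in }G^n_{n^{\alpha-1}t}\}.
\]
\end{definition}

\subsection{Results}
Define the polynomials
\[
 F_i(\bc)\defeq\sum_{\bl\in\Ps_{2+}(i)}\rho_{|\bl|}
 \prod_{j=1}^d\frac{(jc_j)^{\ell_j}}{\ell_j!}-i\gamma c_i,
\]
and let $\cs_t=(\cs_{t,1},\dots,\cs_{t,d})$ be the solution of
\begin{equation}\label{eq:ode}
 \frac{\mathrm{d}}{\mathrm{d}t}\cs_{t,i}=F_i(\cs_t),\qquad
 \cs_{0,i}=\delta_{i,1}.
\end{equation}
It is unique because the $F_i$ are locally Lipschitz, and Lemma~\ref{lem:ode}
exhibits it for all $t\geqslant0$.

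\begin{theorem}[Law of large numbers]\label{thm:lln}
For every $T>0$,
\[
 \Eb\Big[\sup_{t\leqslant T}|\bC^n_t-\cs_t|^2\Big]=O(n^{\alpha-1}).
\]
\end{theorem}

This contains both the version in probability and the $L^2$ version
in~\cite[Theorems~2.5 and~2.7]{ABC24}. The next statement contains the main
theorem of that paper, \cite[Theorem~2.8]{ABC24}.

\begin{theorem}[Functional limit theorem]\label{thm:flt}
The processes $G^n$, $n\geqslant1$, and a Poisson point process $\Ns$ on
$[0,\infty)\times(0,\infty)$ with intensity
$\mathrm{d}t\,w^{\alpha-3}\dd w$ can be constructed on one probability space
so that the following holds. Put
\[
 L_t\defeq\int_{[0,t]\times(0,\infty)}w\,\widetilde\Ns(\mathrm{d}s,\mathrm{d}w),
 \qquad U_{t,i}\defeq-i\,\cs_{t,i}L_t,\qquad
 \bU^n_t\defeq\sigma_n(\bC^n_t-\cs_t).
\]
\begin{enumerate}
\item[(a)] The process $\bU$ is the unique solution, started from $0$, of
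\begin{equation}\label{eq:sde}
 \mathrm{d}U_{t,i}=\langle\nabla F_i(\cs_t),\bU_t\rangle\dd t
 -i\,\cs_{t,i}\dd L_t,\qquad i\in[d].
\end{equation}
\item[(b)] For every $T>0$, we have
$\sup_{t\leqslant T}|\bU^n_t-\bU_t|\to0$ in probability. More precisely,
\[
 \sup_{t\leqslant T}|\bU^n_t-\bU_t|
 =O_{\Pb}\Big(n^{-\frac{(1-\alpha)^2}{2-\alpha}}
 +n^{-\frac{\alpha}{4-2\alpha}}\log n\Big).
\]
\end{enumerate}
\end{theorem}

Here $L$ is a centred, spectrally positive $(2-\alpha)$-stable L\'evy process.
As in~\cite[Lemma~3.4]{ABC24}, the choice of a coupling for different $n$ is
part of the assertion.

\begin{remark}
The proofs use the beta density only through the integrability condition
\eqref{eq:I} below. Both theorems therefore hold for every finite measure
$\Lambda$ with a density that satisfies this condition. This gives part of the
extension anticipated in~\cite[Remark~2.4]{ABC24}. M\"ohle and
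Vetter~\cite{MV21} use a condition of the same type to compare
$\Lambda$-coalescents with the Bolthausen--Sznitman coalescent.
\end{remark}

\section{Proofs}\label{sect:proofs}

\subsection{Poisson representation}\label{subsec:rep}
A \emph{word} of length $k\geqslant0$ is a sequence of $k$ \emph{letters} from
$[n]$. In a \emph{random word}, the letters are independent and uniform. A
collection of words \emph{generates} the graph on $[n]$ in which two distinct
vertices are adjacent if they occur in a common word.

In a random word of Poisson$(nv)$ length, the vertices occur independently,
each with probability $u=1-\ee^{-v}$. Such a word therefore has the same effect
as an atom $(t,u)$ in Definition~\ref{def:model}. Under this substitution,
\[
 u^{-2}\Lambda(\mathrm{d}u)=g(v)\,v^{\alpha-3}\dd v,\qquad
 g(v)\defeq\ee^{-\beta v}\Big(\frac{v}{1-\ee^{-v}}\Big)^{3-\alpha}.
\]
The function $g$ is bounded and $g(v)=1+O(v)$ as $v\to0$. Hence
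\begin{equation}\label{eq:I}
 I\defeq\int_0^\infty|g(v)-1|\,v^{\alpha-2}\dd v<\infty.
\end{equation}

Take a Poisson point process of atoms $(s,w,y)\in[0,\infty)\times(0,\infty)^2$
with intensity $\mathrm{d}s\,w^{\alpha-3}\dd w\dd y$. Let $\Ns$ consist of the
pairs $(s,w)$ coming from atoms with $y\leqslant1$. For each $n$, give every
atom an independent random word of Poisson$(nw/\sigma_n)$ length. We define two
graphs:
\begin{itemize}
\item $G^n_{n^{\alpha-1}t}$ is generated by the atoms with $s\leqslant t$ and
$y\leqslant g(w/\sigma_n)$;
\item $H^n_t$ is generated by the atoms with $s\leqslant t$ and $y\leqslant1$.
\end{itemize}
For the atoms used in the first graph, the pairs $(s,v)$ with $v=w/\sigma_n$
have intensity $n^{\alpha-1}\dd s\,g(v)v^{\alpha-3}\dd v$. Thus $G^n$ has
exactly the law prescribed in Definition~\ref{def:model}.

The graph $H^n$ is easier to compute with. For its atoms, the pairs
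$(s,\lambda)$ with $\lambda=nw/\sigma_n$ have intensity
\begin{equation}\label{eq:intensity}
 n\dd s\,\lambda^{\alpha-3}\dd\lambda,
\end{equation}
and the attached word has Poisson$(\lambda)$ length. Words of length $0$ or $1$
create no edges, so by the \emph{words of $H^n_t$} we mean those of length at
least $2$. Put
\begin{align*}
 \bar C^n_{t,i}&\defeq\frac1n\,\#\{\text{blocks of size $i$ in }H^n_t\},\\
 X^n_{t,k}&\defeq\frac{k!}n\,\#\{\text{words of $H^n_t$ of length }k\},\\
 S^n_t&\defeq\frac1n\,(\text{total length of the words of }H^n_t),
\end{align*}
and $\bX^n_t\defeq(X^n_{t,2},\dots,X^n_{t,d})$.

\subsection{Structure of the proof}
We first show that $\bC^n$ may be replaced by $\bar\bC^n$
(Lemma~\ref{lem:compare}), and that $\bX^n_t$ and $S^n_t$ are close to $t\brho$
and $\gamma t+L_t/\sigma_n$ (Lemma~\ref{lem:lengths}). Given the lengths,
$\bar C^n_{t,i}$ is close to $P_i(\bX^n_t)\ee^{-iS^n_t}$, where the polynomial
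$P_i$ counts hypertrees (Lemmas~\ref{lem:static} and~\ref{lem:key}). Since
$\cs_{t,i}=P_i(t\brho)\ee^{-i\gamma t}$ (Lemma~\ref{lem:ode}), this yields
\[
 C^n_{t,i}\approx\cs_{t,i}\,\ee^{-iL_t/\sigma_n}.
\]
The functional limit theorem is the first-order expansion of this exponential.

\subsection{Approximation of the block size spectrum}

\begin{lemma}\label{lem:compare}
We have $\Eb\big[\sup_{t\leqslant T}|\bC^n_t-\bar\bC^n_t|\big]
\leqslant dTIn^{\alpha-1}$.
\end{lemma}

\begin{proof}
Adding a word of length $k$ merges at most $k$ blocks, so it changes the number
of blocks of size $i$ by at most $k$. The two graphs differ only through atoms
for which $y$ lies between $1$ and $g(w/\sigma_n)$. The expected total length
of their words up to time $T$ is
\[
 T\int_0^\infty\frac{nw}{\sigma_n}\,|g(w/\sigma_n)-1|\,w^{\alpha-3}\dd w
 =TIn^{\alpha}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lengths}
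Let $M^n_t\defeq S^n_t-\gamma t-L_t/\sigma_n$. Then
\[
 \Eb\Big[\sup_{t\leqslant T}|\bX^n_t-t\brho|^2\Big]
 +\Eb\Big[\sup_{t\leqslant T}|M^n_t|^2\Big]=O(n^{-1}).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:intensity}, words of length $k\geqslant2$ arrive as a Poisson
process of rate
\[
 n\int_0^\infty\frac{\lambda^k\ee^{-\lambda}}{k!}\,\lambda^{\alpha-3}\dd\lambda
 =\frac{n\rho_k}{k!}.
\]
So $X^n_{t,k}-t\rho_k$ is a centred martingale with variance $k!\rho_kt/n$.

If $Y$ is Poisson$(\lambda)$, then $Y\1_{Y\geqslant2}$ differs from $Y$ only
when $Y=1$. This gives
\[
 \Eb[Y\1_{Y\geqslant2}]=\lambda(1-\ee^{-\lambda}),\qquad
 \Eb\big[(Y\1_{Y\geqslant2}-\lambda)^2\big]
 =\lambda(1-\ee^{-\lambda})+2\lambda^2\ee^{-\lambda}.
\]
Integration by parts shows that
$\int_0^\infty(1-\ee^{-\lambda})\lambda^{\alpha-2}\dd\lambda=\gamma$, whence
$\Eb[S^n_t]=\gamma t$. Let $N_n$ be the Poisson point process with intensity
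\eqref{eq:intensity} that underlies $H^n$, each atom being marked with the
length $k$ of its word. Since $w/\sigma_n=\lambda/n$,
\[
 M^n_t=\frac1n\int_{\{s\leqslant t\}}(k\1_{k\geqslant2}-\lambda)\,
 \widetilde N_n(\mathrm{d}s,\mathrm{d}\lambda,\mathrm{d}k).
\]
This is a centred martingale with variance
\[
 \frac tn\int_0^\infty\big(\lambda(1-\ee^{-\lambda})
 +2\lambda^2\ee^{-\lambda}\big)\lambda^{\alpha-3}\dd\lambda
 =\frac{(\gamma+2\Gamma(\alpha))\,t}{n}.
\]
Doob's $L^2$ inequality now gives both bounds.
\end{proof}

We turn to the combinatorial part. A \emph{hypertree} on a finite nonempty set
$A$ is a family $\tau$ of subsets of $A$, called \emph{edges}, each of size at
least $2$, which connects $A$ and satisfies $\sum_{e\in\tau}(|e|-1)=|A|-1$.
Adding an edge $e$ lowers the number of components by at most $|e|-1$. The
equality therefore says that each edge $e$ joins $|e|$ different components, in
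whichever order the edges are added. For $\bx=(x_2,\dots,x_d)$, set
\[
 P_i(\bx)\defeq\frac1{i!}\sum_{\tau\text{ hypertree on }[i]}\
 \prod_{e\in\tau}x_{|e|},\qquad p_i(t)\defeq P_i(t\brho).
\]
For example, $P_1=1$, $P_2=x_2/2$ and $P_3=(x_3+3x_2^2)/6$. We shall also use
the homogeneity
\begin{equation}\label{eq:hom}
 F_i(zc_1,z^2c_2,\dots,z^dc_d)=z^iF_i(\bc),
\end{equation}
which holds because $\sum_jj\ell_j=i$ for $\bl\in\Ps_{2+}(i)$.

\begin{lemma}\label{lem:ode}
The solution of \eqref{eq:ode} is $\cs_{t,i}=p_i(t)\,\ee^{-i\gamma t}$.
\end{lemma}

\begin{proof}
By the product rule, $i!\,p_i'(t)$ is the sum of
$\rho_{|e|}\prod_{f\in\tau\setminus\{e\}}(t\rho_{|f|})$ over all hypertrees
$\tau$ on $[i]$ and all $e\in\tau$. Deleting $e$ leaves $|e|$ hypertrees. Each
contains exactly one vertex of $e$, which we call its root. Conversely, take a
partition of $[i]$ into at least two parts, with a rooted hypertree on each
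part. Adding the set of roots as an edge recovers a unique pair $(\tau,e)$.

There are $i!/\prod_j\big((j!)^{\ell_j}\ell_j!\big)$ partitions with $\ell_j$
parts of size $j$ for each $j$. The rooted hypertrees on a part of size $j$
have total weight $j\cdot j!\,p_j(t)$. Therefore
\[
 p_i'=\sum_{\bl\in\Ps_{2+}(i)}\rho_{|\bl|}
 \prod_{j=1}^d\frac{(jp_j)^{\ell_j}}{\ell_j!}
 =F_i(p_1,\dots,p_d)+i\gamma p_i,\qquad p_i(0)=\delta_{i,1}.
\]
By \eqref{eq:hom} with $z=\ee^{-\gamma t}$, the functions
$p_i(t)\ee^{-i\gamma t}$ solve \eqref{eq:ode}.
\end{proof}

The next lemma is the core of the argument. Its bounds are uniform over all
choices of lengths with a given bound on their sum, so heavy tails play no role
in it.

\begin{lemma}\label{lem:static}
Fix $R>0$. Consider $m\geqslant0$ independent random words of deterministic
lengths $k_1,\dots,k_m\geqslant2$ with
$s\defeq\frac1n\sum_jk_j\leqslant R$. Let $m_k$ be the number of words of
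length $k$, put $x_k\defeq k!\,m_k/n$, and let $Z_i$ be the number of blocks of
size $i$ in the generated graph. Then, with $K$ depending only on $d$ and $R$,
and for all $a>0$,
\[
 \big|\Eb[Z_i]-nP_i(\bx)\ee^{-is}\big|\leqslant K,\qquad
 \Pb\big[|Z_i-\Eb[Z_i]|\geqslant a\big]\leqslant2\ee^{-a^2/(8Rn)}.
\]
\end{lemma}

\begin{proof}
By symmetry, $\Eb[Z_i]=\binom ni\Pb[\,[i]\text{ is a block}\,]$. Let
$J\subseteq[m]$ index the words that meet $[i]$. The set $[i]$ is a block
exactly when these words have all their letters in $[i]$ and connect $[i]$.
This forces $r(J)\defeq\sum_{j\in J}(k_j-1)\geqslant i-1$.

A union bound over the possible index sets shows that $[i]$ is a block with
$r(J)\geqslant i$ with probability at most
\[
 \sum_{J':\,r(J')\geqslant i}\Big(\frac in\Big)^{r(J')+|J'|}
 \leqslant\Big(\frac in\Big)^i\Big(1+\frac in\Big)^m
 \leqslant\Big(\frac in\Big)^i\ee^{iR}.
\]

If $[i]$ is a block with $r(J)=i-1$, then each word $j\in J$, when added, must
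join $k_j$ different components. So these words have no repeated letters, their
sets of letters are distinct, and these sets form a hypertree on $[i]$. Fix a
hypertree $\tau$ on $[i]$ with $h_k$ edges of size $k$. To obtain $\tau$, we
assign a different word of the right length to each edge, require it to list
that edge in some order, and require all remaining letters to avoid $[i]$.
Writing $(b)_h$ for the falling factorial, the probability of this is
\[
 \Big(1-\frac in\Big)^{ns-\sum_kkh_k}
 \prod_{k=2}^d(m_k)_{h_k}\Big(\frac{k!}{n^k}\Big)^{h_k}
 =n^{1-i}\Big(\ee^{-is}\prod_{k=2}^dx_k^{h_k}+O(n^{-1})\Big).
\]
Here we used $\sum_k(k-1)h_k=i-1$. The error depends only on $d$ and $R$,
because $s\leqslant R$ and $x_k\leqslant k!R$. Summing over $\tau$, we find
\[
 \Pb[\,[i]\text{ is a block}\,]=i!\,n^{1-i}P_i(\bx)\ee^{-is}+O(n^{-i}).
\]
Multiplication by $\binom ni=n^i/i!+O(n^{i-1})$ gives the first claim.

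Erasing one letter splits at most one block into two, and inserting one letter
merges at most two blocks. Hence changing one of the at most $Rn$ independent
letters changes $Z_i$ by at most $4$. The second claim follows from
Lemma~\ref{lem:mcdiarmid}.
\end{proof}

From now on, let $R\defeq\gamma T+1$ and
\[
 A_n\defeq\{S^n_T\leqslant R\},\qquad
 D_n\defeq\sup_{t\leqslant T}\max_{i\in[d]}
 \big|\bar C^n_{t,i}-p_i(t)\ee^{-iS^n_t}\big|.
\]

\begin{lemma}\label{lem:key}
We have $\Eb[D_n^2\1_{A_n}]=O(n^{-1}\log^2n)$.
\end{lemma}

\begin{proof}
Condition on the arrival times and lengths of the words, and suppose that $A_n$
holds. The letters are still independent and uniform. At most $Rn/2$ words
arrive by time $T$, so at most $Rn/2+1$ collections of words occur as $t$ runs
through $[0,T]$. Apply Lemma~\ref{lem:static} with $a=\sqrt n\log n$ to each of
them and to each $i$. Outside an event of conditional probability at most
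$d(Rn+2)\ee^{-(\log n)^2/(8R)}=O(n^{-1})$, we get
\[
 \big|\bar C^n_{t,i}-P_i(\bX^n_t)\ee^{-iS^n_t}\big|\leqslant Kn^{-1/2}\log n
 \qquad\text{for all }t\leqslant T,\ i\in[d].
\]
On $A_n$, the vectors $\bX^n_t$ and $t\brho$ stay in a fixed compact set, on
which $P_i$ is Lipschitz. Outside the exceptional event we thus have
\[
 D_n\leqslant Kn^{-1/2}\log n+K\sup_{t\leqslant T}|\bX^n_t-t\brho|.
\]
Since $D_n\leqslant K$ always, the claim follows from Lemma~\ref{lem:lengths}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
Let $V_n\defeq1\wedge\sup_{t\leqslant T}|S^n_t-\gamma t|$. The map
$x\mapsto\ee^{-ix}$ is bounded and Lipschitz on $[0,\infty)$, and $V_n=1$
outside $A_n$. Hence, by Lemma~\ref{lem:ode},
\[
 \sup_{t\leqslant T}|\bar\bC^n_t-\cs_t|\leqslant K(D_n\1_{A_n}+V_n).
\]
Lemmas~\ref{lem:lengths} and~\ref{lem:tail} give
$\Eb[V_n^2]=O(n^{-1}+\sigma_n^{\alpha-2})=O(n^{\alpha-1})$, and
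Lemma~\ref{lem:key} gives $\Eb[D_n^2\1_{A_n}]=O(n^{\alpha-1})$. Finally,
$|\bC^n_t-\bar\bC^n_t|\leqslant2$, so Lemma~\ref{lem:compare} also bounds
$\Eb[\sup_{t\leqslant T}|\bC^n_t-\bar\bC^n_t|^2]$ by $O(n^{\alpha-1})$.
\end{proof}

\subsection{The functional limit theorem}

\begin{proof}[Proof of Theorem~\ref{thm:flt}]
(a) Differentiating \eqref{eq:hom} at $z=1$ gives
$\sum_jjc_j\,\partial_jF_i(\bc)=iF_i(\bc)$. For $U_{t,j}=-j\cs_{t,j}L_t$, this
means that
\[
 \langle\nabla F_i(\cs_t),\bU_t\rangle=-iF_i(\cs_t)L_t
 =-iL_t\,\frac{\mathrm{d}}{\mathrm{d}t}\cs_{t,i}.
\]
Thus \eqref{eq:sde} is the product rule for $-i\cs_{t,i}L_t$. The difference of
two solutions satisfies a homogeneous linear ordinary differential equation
with continuous coefficients and initial value $0$, so it vanishes.

(b) All error terms below are uniform in $t\leqslant T$. By
Lemma~\ref{lem:lengths},
\[
 S^n_t-\gamma t=L_t/\sigma_n+O_{\Pb}(n^{-1/2}).
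\]
As $\sup_{t\leqslant T}|L_t|$ is almost surely finite, this implies
$\Pb[A_n]\to1$ and
\[
 \ee^{-i(S^n_t-\gamma t)}=1-iL_t/\sigma_n+O_{\Pb}(n^{-1/2}+\sigma_n^{-2}).
\]
Put $\delta_n\defeq n^{\alpha-1}+n^{-1/2}\log n$ and note that
$\sigma_n^{-2}\leqslant n^{\alpha-1}$. By Lemmas~\ref{lem:compare},
\ref{lem:key} and~\ref{lem:ode},
\[
 C^n_{t,i}=\cs_{t,i}\,\ee^{-i(S^n_t-\gamma t)}+O_{\Pb}(\delta_n)
 =\cs_{t,i}-i\,\cs_{t,i}L_t/\sigma_n+O_{\Pb}(\delta_n).
\]
Subtracting $\cs_{t,i}$ and multiplying by $\sigma_n$, we obtain
$U^n_{t,i}=U_{t,i}+O_{\Pb}(\sigma_n\delta_n)$, where
\[
 \sigma_n\delta_n=n^{-\frac{(1-\alpha)^2}{2-\alpha}}
 +n^{-\frac{\alpha}{4-2\alpha}}\log n\longrightarrow0.\qedhere
\]
\end{proof}

\begin{remark}
It helps to expand the exponential only at the end, and only in probability.
The proof of~\cite[Lemma~3.3]{ABC24} replaces $1-(1-u)^i$ by $iu$ inside an
$L^2$ estimate. For $i\geqslant2$, this contributes a term of order
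$n^{\alpha-1}\int u^2\Lambda(\mathrm{d}u)$, which is not $o(\sigma_n^{-2})$.
That step therefore appears to need an additional truncation of the large
mergers. The issue does not arise above.
\end{remark}

\section{Some auxiliary results}\label{sect:aux}

The first lemma is the bounded differences inequality, which we quote
from~\cite[Lemma~1.2]{McD89}.

\begin{lemma}\label{lem:mcdiarmid}
Let $Z$ be a function of $N$ independent random variables, and suppose that
changing any one of them changes $Z$ by at most $b$. Then, for all $a>0$,
\[
 \Pb\big[|Z-\Eb[Z]|\geqslant a\big]\leqslant2\ee^{-2a^2/(Nb^2)}.
\]
\end{lemma}

The second is a standard bound for stable processes. It is used only for the
rate in Theorem~\ref{thm:lln}.

\begin{lemma}\label{lem:tail}
There is a constant $K$ such that, for all $\sigma>0$,
\[
 \Eb\Big[1\wedge\sup_{t\leqslant T}(L_t/\sigma)^2\Big]
 \leqslant K\sigma^{\alpha-2}.
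\]
\end{lemma}

\begin{proof}
Write $L=L'+L''$, where $L'$ and $L''$ are the compensated integrals over
$w\leqslant\sigma$ and $w>\sigma$. Doob's inequality gives
$\Eb[\sup_{t\leqslant T}|L'_t|^2]\leqslant4T\sigma^\alpha/\alpha$. Bounding the
jumps and the compensator separately gives
$\Eb[\sup_{t\leqslant T}|L''_t|]\leqslant2T\sigma^{\alpha-1}/(1-\alpha)$. Now
use $1\wedge(a+b)^2\leqslant2a^2+2b$ for $a,b\geqslant0$.
\end{proof}

\end{document}
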